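\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\hts}{\mathcal{C}}
\newcommand{\HE}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Cone-angles as areas: a short proof of\\ decorated discrete uniformization\\ in hyperbolic background geometry}
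\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bobenko and Lutz on decorated piecewise hyperbolic metrics with prescribed cone-angles, including its variational principle. Each cone-angle turns out to be a weighted area of a Voronoi cell of the fundamental discrete conformal invariant. Consequently the discrete Hilbert--Einstein functional is, up to affine terms, the integral of a minimum of strictly concave functions of one variable. Existence and uniqueness can be read off from this expression.
\end{abstract}

\section{Introduction}
Discrete conformal geometry looks for finite-dimensional versions of the uniformization theorem. Two models have shaped the subject: circle packings, including the inversive distance packings of \textsc{P.~Bowers} and \textsc{K.~Stephenson} \cite{BS}, and the vertex scaling of \textsc{F.~Luo} \cite{Luo}. The second is tied to cusped hyperbolic surfaces \cite{BPS}, and its uniformization theorems are due to \textsc{X.~Gu} \emph{et al.}\ \cite{GLSW,GGLSW}. \textsc{A.~Bobenko} and \textsc{C.~Lutz} \cite{BLe,BL} united both models by placing a circle, possibly of radius zero, around each vertex.

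The purpose of this article is to reprove their main theorem on piecewise hyperbolic surfaces by a simpler method. We replace the study of the derivatives and degenerations of the cone-angles by one formula for the cone-angles themselves.

\subsection{Statements, related work, and scope}
\paragraph{The prescribed cone-angle problem.}
The weighted Delaunay triangulations of a hyperideally decorated piecewise hyperbolic surface determine a complete hyperbolic surface $\Sigma$ with cusps and funnels, its \emph{fundamental discrete conformal invariant}. Decorated metrics with the same invariant are \emph{discrete conformally equivalent}. All definitions are recalled in Sec.~\ref{sec:defs}.

\begin{theorem}[{prescribed cone-angles, \cite[Thm.~1]{BL}}]\label{thm:main}
Consider a hyperideally decorated piecewise hyperbolic metric on a marked surface $(S_g,V)$ of genus $g\ge0$, with invariant $\Sigma$, and let $\Theta\in\RR_{>0}^V$.
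\begin{enumerate}
\item \emph{(existence \& uniqueness)} Its discrete conformal class contains a metric with cone-angles $\Theta$ if and only if
\begin{equation}\label{eq:GB}
\sum_i\Theta_i<2\pi(2g-2+|V|).
\end{equation}
There is at most one such metric.
\item \emph{(variational principle)} The discrete Hilbert--Einstein functional $\HE_{\Sigma,\Theta}$ is strictly concave. The heights of the solution are its maximum point, and they give the logarithmic scale factors by \eqref{eq:scale}.
\end{enumerate}
\end{theorem}

\paragraph{Cone-angles as areas.}
Let $K$ be the convex core of $\Sigma$. If the end $i\in V$ is a funnel, let $d_i$ be the distance to its closed geodesic. If it is a cusp, let $d_i$ be the signed distance to a fixed small horocycle, negative inside the cusp. Put
\begin{equation}\label{eq:weights}
\big(\delta_i,\ \omega_i(s)\big)=
\begin{cases}(\sinh d_i,\ \cosh s)&\text{for a funnel,}\\ (\ee^{d_i},\ \ee^{s})&\text{for a cusp.}\end{cases}
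\end{equation}
For $h\in\RR^V$ define a function on $K$ and its \emph{Voronoi cells} by
\[
f_h=\min_i\frac{\delta_i}{\omega_i(h_i)},\qquad K_i(h)=\Big\{f_h=\frac{\delta_i}{\omega_i(h_i)}\Big\}.
\]

\begin{theorem}[area formula]\label{thm:area}
The decorated metric with invariant $\Sigma$ and heights $h$ has the cone-angles
\begin{equation}\label{eq:area}
\theta_i(h)=\frac{\omega_i'(h_i)}{\omega_i(h_i)}\int_{K_i(h)}\frac{\dd A}{(1+f_h^2)^{3/2}}.
\end{equation}
\end{theorem}

We have not seen this formula in the literature. Its proof is an application of the Gau{\ss}--Bonnet theorem, and Thm.~\ref{thm:main} follows from it by elementary calculus.

\paragraph{Earlier proofs.}
The proof in \cite{BL} obtains concavity from the Hessian, which is computed from the angle derivatives of \cite{GT} and matched across edge flips. For existence it uses the theorem that only finitely many canonical tessellations occur as the weights range over all positive values \cite{Aki,Lutz}, and it analyses several degenerations of hyperideal prisms. None of these steps is needed here.

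\textsc{X.~Zhu} \cite{Zhu} treats positive radii by a Ricci flow with surgery and cell decompositions of bundles over Teichm\"uller space. For zero radii see \cite{GGLSW} and the variational proof of \textsc{R.~Prosanov} \cite{Pro}. The case $\Theta_i\equiv2\pi$ amounts to a realization theorem of \textsc{F.~Fillastre} \cite{Fil}. Undecorated non-compact surfaces were recently uniformized in \cite{LLRZ}.

\paragraph{Borrowed ideas.}
The setting of Sec.~\ref{sec:defs} is that of \cite{BL}. Sec.~\ref{sec:canonical} contains a short version of the convex hull construction and the flip argument \cite{EP,Weeks,Ush,Lutz}. The link between compact face-circles and an auxiliary Euclidean triangle, which underlies \eqref{eq:shift}, appears in computational form in \cite{Zhu}. Integrating a minimum to prescribe the masses of Voronoi cells is the standard device of semi-discrete optimal transport \cite{AHA,GLSY}. It was applied to Alexandrov's curvature problem by \textsc{V.~Oliker} \cite{Oli} and \textsc{J.~Bertrand} \cite{Ber}, and in a nonlinear form by \textsc{Bertrand} and \textsc{P.~Castillon} \cite{BC}.

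\paragraph{Scope.}
We use standard facts about hyperbolic surfaces, listed in Sec.~\ref{sec:heights}. Schl\"afli's formula serves only to identify our functional with $\HE_{\Sigma,\Theta}$. The existence and uniqueness of the weighted Delaunay tessellation of the given metric \cite{Lutz} is presupposed by the statement of Thm.~\ref{thm:main} and plays no other role. We do not revisit the other results of \cite{BL}, such as the $C^2$-regularity of the functional, the spherical theorem, or geometric transitions.

\section{Decorated surfaces and hyperbolic polyhedra}\label{sec:defs}
\subsection{Decorated piecewise hyperbolic surfaces}
Let $S_g$ be a closed connected oriented surface and $V\subset S_g$ a finite non-empty set. Triangulations have vertex set $V$. Loops, multiple edges and self-glued faces are allowed, so labels such as $ij$ and $ijk$ should be read in a lift. Metrics that differ by an isotopy fixing $V$ are identified.

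A \emph{piecewise hyperbolic metric} is glued from hyperbolic triangles, with edge-lengths $\ell_{ij}$, along a triangulation $\tri$. Its cone-angle at $i$ is denoted by $\theta_i$. A \emph{decoration} assigns to each vertex a circle of radius $r_i\ge0$. It is \emph{hyperideal} if every geodesic arc from a vertex $i$ to a vertex $j$, possibly $j=i$, is longer than $r_i+r_j$. It suffices to test arcs with no vertex in their interior.

\subsection{Local geometry}
Write $\RR^{3,1}=\RR\oplus\RR^{2,1}$ and $n=(1,0)$. The hyperboloids $\HH^2\subset\RR^{2,1}$ and $\HH^3\subset\RR^{3,1}$ consist of the future vectors with $\ip xx=-1$. We put $|C|=\sqrt{\ip CC}$ when $\ip CC\ge0$.

Place a decorated triangle in $\HH^2$ with vertices $p_i,p_j,p_k$ and set
\[
q_i=\frac{p_i}{\cosh r_i},\qquad C_i=(1,q_i).
\]
The closed disk at $p_i$ is $\{y\in\HH^2:-\ip y{q_i}\le1\}$, and $C_i$ represents its boundary circle in M\"obius geometry. We have
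\begin{equation}\label{eq:gram}
|C_i|=\tanh r_i,\qquad \ip{C_i}{C_j}=1+\ip{q_i}{q_j}=1-\frac{\cosh\ell_{ij}}{\cosh r_i\cosh r_j},
\end{equation}
and therefore
\begin{equation}\label{eq:disjoint}
\ell_{ij}>r_i+r_j\iff\ip{C_i}{C_j}<-|C_i|\,|C_j|.
\end{equation}
Assume this for all edges. Then $C_i,C_j,C_k$ span a Lorentzian $3$-space. It cuts out of $\HH^3$ the plane over the \emph{face-circle}, the circle orthogonal to the three vertex-circles.

The set $\HH^3\cap\cone(-n,C_i,C_j,C_k)$ is the \emph{hyperideal prism} of the face. Its \emph{base} is the hyperideal triangle $\HH^3\cap\cone(C_i,C_j,C_k)$. It meets $n^\perp$ orthogonally in the original triangle, so its dihedral angles at the three lateral edges are the angles of that triangle. Its dihedral angle $\alpha_{ij}^k$ at the base edge $ij$ is the angle between the face-circle and $ij$. We call $\tri$ a \emph{weighted Delaunay triangulation} if
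\[
\alpha_{ij}:=\alpha_{ij}^k+\alpha_{ij}^l\le\pi
\]
for all adjacent faces $ijk$ and $ilj$.

Glue the bases by the linear isometries that match the vectors $C_i,C_j$ of a common edge. This \emph{induces} a complete hyperbolic metric on $S_g\setminus V$, with a cusp at $i$ if $r_i=0$ and a funnel if $r_i>0$. The invariant $\Sigma$ is the surface induced by a weighted Delaunay triangulation.

On each face define linear forms $\Phi$ and $\Psi$ by
\[
\Phi\Big(\sum a_iC_i\Big)=\sum a_i=\Psi\Big(\sum a_iq_i\Big).
\]
We say that $\Phi$ or $\Psi$ is \emph{concave across an edge} if it is concave there once the two adjacent cones are laid side by side in $\RR^{2,1}$.

\begin{lemma}[local Delaunay condition]\label{lem:local}
For an edge $ij$ the following are equivalent: (i) $\alpha_{ij}\le\pi$; (ii) $\Phi$ is concave across $ij$; (iii) $\Psi$ is concave across $ij$.
\end{lemma}
\begin{proof}
Place $ijk$ and $ilj$ side by side in $\HH^2$, so that their prisms share a lateral face. On both bases $\Phi=\ip\cdot n$. The inward unit normals $\nu_k,\nu_l$ of the edge $ij$ in the two bases lie in the Euclidean plane $\{C_i,C_j\}^\perp$. They make the angles $\alpha_{ij}^k,\alpha_{ij}^l$ with the projection of $-n$ to this plane. Condition (ii) says $\Phi(\nu_k)+\Phi(\nu_l)\le0$, that is, $\cos\alpha_{ij}^k+\cos\alpha_{ij}^l\ge0$. This is (i).

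Let $\psi$ be the form $\Psi$ of the face $ijk$. The form $(t,q)\mapsto\psi(q)-t$ vanishes on the base of $ijk$ and is positive at $-n$. So (i) holds exactly when it is non-negative at $C_l$. This means $\psi(q_l)\ge1$, which is (iii).
\end{proof}

\subsection{Heights and the discrete Hilbert--Einstein functional}\label{sec:heights}
From now on fix $\Sigma=\HH^2/\Gamma$. The letters $u,v,w$ denote lifts of its ends to $\HH^2$. For a lifted funnel let $N_v$ be the unit normal of its boundary geodesic that points into the funnel. For a lifted cusp let $N_v$ be the future null vector such that the lifted horocycle is $\{-\ip x{N_v}=1\}$. Then, on the lift of $K$,
\[
\delta_i(x)=\min\{-\ip x{N_v}: v\text{ lies over }i\}.
\]
We use the following standard facts (see \cite{Buser,Penner,Ush}).
\begin{enumerate}[label=(S\arabic*)]
\item For $v\ne w$ we have $\ip{N_v}{N_w}<-|N_v|\,|N_w|$. Modulo $\Gamma$, only finitely many pairs have $-\ip{N_v}{N_w}$ below a given bound. (This number is $\cosh\lambda$, $\ee^\lambda$ or $2\ee^\lambda$, where $\lambda$ is the signed distance between the two geodesics or horocycles.)
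\item Each triangulation of $(S_g,V)$ straightens to a unique geodesic triangulation of $\Sigma$ with lifted faces $\HH^2\cap\cone(N_u,N_v,N_w)$.
\item $\area K=2\pi(2g-2+|V|)$.
\end{enumerate}

The \emph{space of heights} is $\hts=\{h\in\RR^V:h_i>0\text{ for all funnels }i\}$. For $h\in\hts$ and $v$ over $i$ put
\begin{equation}\label{eq:Cv}
C_v=\frac{N_v}{\omega_i(h_i)},\qquad\text{so that }|C_v|<1.
\end{equation}
Suppose that a triangulated decorated metric induces $\Sigma$. Developing its bases into $\HH^2$ turns the vectors $C_i$ into a $\Gamma$-invariant family of positive multiples of the $N_v$, of norm less than $1$. This family is \eqref{eq:Cv} for a unique $h\in\hts$, the \emph{heights} of the metric. Since $\ip{C_i}n=1$, the number $h_i$ is the length of the lateral edge at $i$, measured from $n^\perp$ to the plane $C_i^\perp$ or to the chosen horosphere. By \eqref{eq:gram},
\begin{equation}\label{eq:radius}
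\sqrt{1-|C_v|^2}=\frac1{\cosh r_i}=\frac{\omega_i'(h_i)}{\omega_i(h_i)}.
\end{equation}
The logarithmic scale factors of \cite{BL} rescale the vectors $(\cosh r_i,p_i)$, which develop to $N_v/\omega_i'(h_i)$. A change of heights from $h$ to $\tilde h$ thus has the factors
\begin{equation}\label{eq:scale}
\ee^{u_i}=\omega_i'(h_i)/\omega_i'(\tilde h_i).
\end{equation}

Let $\Vol$ be the total volume of the prisms, truncated by $n^\perp$ and by the planes $C_i^\perp$ with $r_i>0$. Let $\lambda_{ij}$ be the truncated lengths of the base edges. They depend only on $\Sigma$ and $\tri$. The \emph{discrete Hilbert--Einstein functional}, written $\HE^-_{\Sigma,\Theta}$ in \cite{BL}, is
\begin{equation}\label{eq:HE}
\HE_{\Sigma,\Theta}(h)=-2\Vol+\sum_i(\Theta_i-\theta_i)h_i+\sum_{ij}(\pi-\alpha_{ij})\lambda_{ij}.
\end{equation}
It is evaluated on a weighted Delaunay triangulation of the metric with heights $h$. The next section shows that this defines a function on all of $\hts$.

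\section{Global description of the discrete conformal class}\label{sec:canonical}
\subsection{Canonical triangulations}
Fix $h\in\hts$. For a lifted face $F$ of a geodesic triangulation $\tri$ of $\Sigma$, define $c_F\in\RR^{2,1}$ by $-\ip{c_F}{C_v}=1$ at the three vertices of $F$. The forms $-\ip{c_F}\cdot$ assemble to a continuous function $\Phi_\tri$ on the open future cone. We call $\tri$ \emph{canonical} if $\Phi_\tri$ is concave across every edge, and hence concave.

Let $M$ be the maximum of $-\ip{C_v}{C_w}$ over the edges of $\tri$. A point $x=\sum a_vC_v\in\HH^2$ of a face satisfies $1=-\ip xx\le M(\sum a_v)^2$. So
\begin{equation}\label{eq:lower}
\Phi_\tri\ge M^{-1/2}\quad\text{on }\HH^2.
\end{equation}

\begin{lemma}[canonical triangulations]\label{lem:canonical}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\tri$ is canonical, then each $c_F$ is future timelike, and $-\ip{c_F}{C_v}\ge1$ for all $v$.
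\item Canonical triangulations exist, and they all have the same function $\Phi_\tri$.
\item Only finitely many occur as $h$ ranges over a compact subset of $\hts$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By concavity and \eqref{eq:lower}, the form $-\ip{c_F}\cdot\ge\Phi_\tri$ has a positive lower bound on $\HH^2$. This forces $c_F$ to be future timelike. Take an interior point $x$ of $F$ that lies over the interior of $K$. As long as it is timelike, $x+sC_v$, $s\ge0$, traces a geodesic into the end $v$, and it finishes in a face with vertex $v$. The concave function $s\mapsto\Phi_\tri(x+sC_v)$ has initial slope $-\ip{c_F}{C_v}$ and final slope $1$. The inequality follows.

(ii), (iii) Writing a point as $\sum a_vC_v$ in a face of another triangulation $\tri'$, we see from (i) that $\Phi_\tri\ge\Phi_{\tri'}$ whenever $\tri$ is canonical. In particular all canonical triangulations have the same function.

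Fix any triangulation $\tri_0$ and let $m>0$ be its bound \eqref{eq:lower}, which depends continuously on $h$. Suppose $\Phi_\tri\ge m$ on $\HH^2$. For an edge $vw$ of $\tri$, either $C_v+C_w$ is not timelike, or it is and $\Phi_\tri(C_v+C_w)=2$. In both cases $-\ip{C_v+C_w}{C_v+C_w}\le4/m^2$, so $-\ip{C_v}{C_w}\le1+2/m^2$. By (S1) there are only finitely many such $\tri$, locally uniformly in $h$. This proves (iii).

Among these finitely many triangulations choose $\tri$ with $\Phi_\tri$ maximal in the pointwise order. Suppose concavity fails across an edge with lifted faces $ijk$ and $ilj$. The diagonals of this quadrilateral cross, so
\begin{equation}\label{eq:relation}
a_iC_i+a_jC_j=a_kC_k+a_lC_l
\end{equation}
with positive coefficients. Failure of concavity means $a_i+a_j<a_k+a_l$.

If both faces cover the same face of $\tri$, then one endpoint of the edge, say $i$, has degree one. In that case $\ip{C_i}{C_j}=\ip{C_i}{C_k}=\ip{C_i}{C_l}<0$, and pairing \eqref{eq:relation} with $C_i$ gives $a_j\ge a_k+a_l$. This is impossible, so the edge can be flipped. In the quadrilateral, the flip changes the coefficients of each point by a non-negative multiple of $(-a_i,-a_j,a_k,a_l)$. It therefore increases $\Phi_\tri$, strictly at the crossing point, contrary to maximality.
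\end{proof}

\subsection{Decorated metrics with given heights}
\begin{proposition}\label{prop:class}
For each $h\in\hts$ there is exactly one hyperideally decorated metric with invariant $\Sigma$ and heights $h$. Every canonical triangulation is a weighted Delaunay triangulation of it, and \eqref{eq:HE} does not depend on which one is used.
\end{proposition}
\begin{proof}
\emph{Construction.} Let $\tri$ be canonical and $F$ a lifted face. Choose Lorentz coordinates $\RR^2\times\RR$ with $c_F$ on the time axis. The vertices of $F$ are then $C_v=(z_v,a)$ with a common $a>0$. Translate them in time:
\begin{equation}\label{eq:shift}
q_v=\big(z_v,\sqrt{1+a^2}\,\big),\qquad\text{so that}\quad\ip{q_v}{q_w}=\ip{C_v}{C_w}-1.
\end{equation}
The three $q_v$ are linearly independent future vectors with $-1\le\ip{q_v}{q_v}<0$. So they define a non-degenerate decorated triangle, and its Gram matrix \eqref{eq:gram} is that of the $C_v$. By \eqref{eq:gram} the lengths and radii of neighbouring triangles agree. By (S1) and \eqref{eq:disjoint}, $\ell_{ij}>r_i+r_j$ on all edges. The glued metric induces $\Sigma$ and has heights $h$, and $\tri$ is weighted Delaunay by Lem.~\ref{lem:local}.

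\emph{The decoration is hyperideal.} Develop the triangles along a geodesic arc between two vertices, with no vertex in its interior, into $\HH^2$. Let $q,q'$ be the vectors at its ends and let $q,q_1,q_2$ belong to the first triangle. Write $q'=bq+b_1q_1+b_2q_2$, where $b_1,b_2\ge0$ are not both zero. By Lem.~\ref{lem:local}, $\Psi$ is concave along the segment $[q,q']$. Hence $b+b_1+b_2\ge\Psi(q')=1$. A point $y$ on the circle of $q$ lies outside the disks of $q_1$ and $q_2$, so
\[
-\ip y{q'}>b+b_1+b_2\ge1.
\]
Thus the circle of $q$ misses the disk of $q'$. The same holds with $q$ and $q'$ exchanged, so the two disks are disjoint, as required.

\emph{Uniqueness.} Take any metric with invariant $\Sigma$ and heights $h$. By Lem.~\ref{lem:local} its weighted Delaunay triangulation is canonical, and by \eqref{eq:gram} the metric is the one just constructed from that triangulation. By Lem.~\ref{lem:canonical}\,(ii), all canonical triangulations subdivide the same polygons, namely the maximal domains on which $\Phi_\tri$ is linear. The translation \eqref{eq:shift} depends only on $c_F$, so it applies to such a polygon as a whole. Different canonical triangulations therefore only subdivide the same hyperbolic polygons, and the same polyhedra over them, in different ways. The added diagonals have $\alpha_{ij}=\pi$ and do not contribute to \eqref{eq:HE}.
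\end{proof}

\section{The variational principle}
\subsection{Proof of the area formula}
For any $h\in\RR^V$ the cells $K_i(h)$ cover $K$. They overlap only along countably many geodesics. Each has positive area, because $\delta_i$ tends to $0$ at the $i$-th end of $K$ while the other $\delta_j$ stay away from $0$.

\begin{proof}[Proof of Thm.~\ref{thm:area}]
Let $h\in\hts$ and let $\tri$ be canonical. Fix $v$ over $i$, write $C=C_v$, and let $\gamma$ generate the stabilizer of $v$. Up to a null set, $K_i(h)$ is the quotient $P/\langle\gamma\rangle$ of the convex set
\[
P=\{x\in\HH^2:\ \ip xC\le0,\ \ \ip x{C_w-C}\le0\text{ for all }w\}.
\]
On $P$ we have $f_h(x)=-\ip xC$.

\emph{The boundary of $P$.} Let $w_m$, $m\in\mathbb Z$, be the neighbours of $v$ in their order around $v$. Put $F_m=vw_mw_{m+1}$ and $\xi_m=C_{w_m}-C$, and let $x_m\in\HH^2$ lie on the ray of $c_{F_m}$. By Lem.~\ref{lem:canonical}\,(i), $x_m\in P$. The line $\xi_m^\perp$ supports $P$ and contains $x_{m-1}$ and $x_m$. So the broken line through the $x_m$ lies in $\partial P$.

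This broken line is connected and $\gamma$-invariant. Hence it meets every geodesic that runs into the cusp $v$, or orthogonally into the funnel $v$. Since $\ip{C_w-C}C<0$ for $w\neq v$, such a geodesic enters $P$ at that point and stays in $P$ until it reaches the cusp or $C^\perp$. Thus $P/\langle\gamma\rangle$ is an annulus between a closed broken line and a cusp or closed geodesic. The faces $F_m$ are coherently oriented, so at every $x_m$ the supporting line turns from $\xi_m^\perp$ to $\xi_{m+1}^\perp$ in the same sense. The exterior angles of the annulus are made up of these turns, one for each corner at $i$. If consecutive $x_m$ coincide, their turns add.

\emph{A second hyperbolic metric.} Consider the $\gamma$-invariant form
\[
\ip xy'=\ip xy-\ip xC\ip yC.
\]
Its determinant is $1-|C|^2>0$ times the old one, and its signature is again $(2,1)$. On $P$ we have $\ip xx'=-(1+f_h^2)$. Project $P$ radially to the hyperboloid of the new form. Geodesics remain geodesics and a cusp remains a cusp. The area form of a hyperboloid is the volume form contracted with the position vector, so the new area element is
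\[
\sqrt{1-|C|^2}\;(1+f_h^2)^{-3/2}\,\dd A.
\]
By \eqref{eq:radius}, the right-hand side of \eqref{eq:area} is the new area of $P/\langle\gamma\rangle$. By the Gau{\ss}--Bonnet theorem this area is the sum of the new exterior angles.

\emph{The new exterior angles.} The turn at $x_m$ is the angle between the covectors $\ip{\xi_m}\cdot$ and $\ip{\xi_{m+1}}\cdot$ in the form dual to $\ip\cdot\cdot'$. On covectors $\ip\xi\cdot$ and $\ip\eta\cdot$ the dual form is
\[
\ip\xi\eta+\frac{\ip\xi C\ip\eta C}{1-\ip CC}.
\]
Apply the translation \eqref{eq:shift} of the face $F_m$ and write $q=q_v$. Then $\xi_m=q_{w_m}-q$ and $\xi_{m+1}=q_{w_{m+1}}-q$. For $\xi,\eta$ in their span, the expression above becomes
\[
\ip\xi\eta-\frac{\ip\xi q\ip\eta q}{\ip qq}.
\]
This is the inner product of the projections of $\xi$ and $\eta$ to $q^\perp$, the tangent plane of $\HH^2$ at the vertex $v$ of the decorated triangle. The projections of $\xi_m$ and $\xi_{m+1}$ point along its two sides. So the turn at $x_m$ equals the angle of that triangle at $v$, and the turns sum to $\theta_i(h)$.
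\end{proof}

\begin{remark}[Euclidean background]
The idea is most visible if one omits both the translation \eqref{eq:shift} and the change of form. The affine triangles with vertices $C_u,C_v,C_w$ are Euclidean and glue to a piecewise flat surface. The same use of Gau{\ss}--Bonnet shows that its cone-angle at $i$ is exactly $\area K_i$.
\end{remark}

\subsection{Proof of the prescribed cone-angle theorem}
Define
\[
G(s)=\frac1{\sqrt{1+\ee^{2s}}}-\arsinh(\ee^{-s}),\qquad\text{so that}\quad G'(s)=(1+\ee^{2s})^{-3/2}.
\]
This function is increasing, strictly concave and $1$-Lipschitz, and $G(s)\le1+\min(0,s)$. For \emph{all} $h\in\RR^V$ put
\begin{equation}\label{eq:E}
\EE(h)=\sum_i\Theta_ih_i+\int_KG(\log f_h)\,\dd A.
\end{equation}
The integral converges because each $\log\delta_i$ is integrable on $K$: it has at most a logarithmic singularity at the boundary, and it grows at most linearly in the cusps, where area decays exponentially.

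\begin{proposition}[properties of $\EE$]\label{prop:E}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\EE$ is strictly concave and differentiable on $\RR^V$, with
\begin{equation}\label{eq:gradient}
\frac{\partial\EE}{\partial h_i}=\Theta_i-\frac{\omega_i'(h_i)}{\omega_i(h_i)}\int_{K_i(h)}\frac{\dd A}{(1+f_h^2)^{3/2}}.
\end{equation}
\item If \eqref{eq:GB} holds, then $\EE(h)\to-\infty$ as $\|h\|\to\infty$.
\item $\HE_{\Sigma,\Theta}-\EE$ is constant on $\hts$.
\end{enumerate}
\end{proposition}

We prove this in the next subsection, after deducing the theorem.

\begin{proof}[Proof of Thm.~\ref{thm:main}]
A triangulation has $2(2g-2+|V|)$ faces, each with angle sum less than $\pi$. So \eqref{eq:GB} is necessary.

By Prop.~\ref{prop:class}, the metrics of the discrete conformal class are exactly those determined by the heights $h\in\hts$. By Thm.~\ref{thm:area} and \eqref{eq:gradient}, such a metric has cone-angles $\Theta$ if and only if $h$ is a critical point of $\EE$. Strict concavity gives uniqueness.

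If \eqref{eq:GB} holds, then $\EE$ has a maximum point $h\in\RR^V$ by Prop.~\ref{prop:E}\,(ii). At a funnel, the vanishing of \eqref{eq:gradient} says that $\Theta_i>0$ is a positive multiple of $\tanh h_i$. Hence $h_i>0$, so $h\in\hts$, which proves existence.

Finally, by Prop.~\ref{prop:E}\,(iii), $\HE_{\Sigma,\Theta}$ is strictly concave on $\hts$ and has the same maximum point.
\end{proof}

\subsection{Properties of the functional}
\begin{proof}[Proof of Prop.~\ref{prop:E}\,(i)]
The integrand of \eqref{eq:E} at an interior point $x$ of $K$ is
\[
\min_ig_{i,x}(h_i),\qquad g_{i,x}(s)=G\big(\log\delta_i(x)-\log\omega_i(s)\big).
\]
The function $\log\omega_i(s)$ is either $s$ or $\log\cosh s$. In both cases $g_{i,x}$ is $1$-Lipschitz and
\[
g_{i,x}''=G''\cdot(\omega_i'/\omega_i)^2-G'\cdot(\log\omega_i)''<0.
\]
A minimum of concave functions is concave, so $\EE$ is concave. Suppose $h_i\ne\tilde h_i$, and let $\bar h$ be the midpoint of $h$ and $\tilde h$. The midpoint inequality for the integrand is strict on $K_i(\bar h)$, which has positive area. So $\EE$ is strictly concave. For given $h$ and almost every $x$, the minimum is attained by a single index. Dominated convergence now gives differentiability and \eqref{eq:gradient}.
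\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:E}\,(ii)]
Put $\mu=\max(0,\max_ih_i)$. From $\omega_i(s)\ge\ee^s/2$ and $G(s)\le1+\min(0,s)$ we get
\[
G(\log f_h)\le1+\log2+\max_i|\log\delta_i|-\mu.
\]
Integrating,
\[
\EE(h)\le\mathrm{const}-\sum_i\Theta_i(\mu-h_i)-\Big(\area K-\sum_i\Theta_i\Big)\mu.
\]
The coefficients of the non-negative quantities $\mu-h_i$ and $\mu$ are all negative, by (S3) and \eqref{eq:GB}. The largest of these quantities tends to infinity with $\|h\|$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:E}\,(iii)]
Schl\"afli's formula \cite{Milnor}, \cite[Sec.~14]{Rivin} states that
\[
-2\,\dd\Vol=\sum_eL_e\,\dd\beta_e
\]
in a smooth family of convex hyperbolic polyhedra of finite volume, with fixed combinatorics and fixed set of ideal vertices. Here $\beta_e$ are the dihedral angles and $L_e$ the edge-lengths, cut off at arbitrary horospheres about the ideal vertices.

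Let $\hts_\tri\subset\hts$ be the set of heights for which $\tri$ is canonical. The vectors $c_F$ depend linearly on the weights $\omega_i(h_i)$, so $\hts_\tri$ is defined by linear inequalities in the weights. It is therefore closed in $\hts$, and any two of its points are joined by a smooth path in it. Along such a path the truncated prisms vary smoothly, their truncating faces keep right dihedral angles, and the $\lambda_{ij}$ are constant. Summing Schl\"afli's formula over the prisms gives
\[
-2\,\dd\Vol=\sum_ih_i\,\dd\theta_i+\sum_{ij}\lambda_{ij}\,\dd\alpha_{ij},
\qquad\text{hence}\qquad
\dd\HE_{\Sigma,\Theta}=\sum_i(\Theta_i-\theta_i)\,\dd h_i=\dd\EE.
\]
So $\HE_{\Sigma,\Theta}-\EE$ is constant on each $\hts_\tri$. By Lem.~\ref{lem:canonical}, these sets form a locally finite closed cover of the connected space $\hts$. Hence the difference is constant on $\hts$.
\end{proof}

\begin{thebibliography}{99}\small
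\bibitem{Aki} H.~Akiyoshi. Finiteness of polyhedral decompositions of cusped hyperbolic manifolds obtained by the Epstein--Penner's method. \emph{Proc.\ Amer.\ Math.\ Soc.} 129 (2001).
\bibitem{AHA} F.~Aurenhammer, F.~Hoffmann, B.~Aronov. Minkowski-type theorems and least-squares clustering. \emph{Algorithmica} 20 (1998).
\bibitem{Ber} J.~Bertrand. Prescription of Gauss curvature on compact hyperbolic orbifolds. \emph{Discrete Contin.\ Dyn.\ Syst.} 34 (2014).
\bibitem{BC} J.~Bertrand, P.~Castillon. Prescribing the Gauss curvature of convex bodies in hyperbolic space. arXiv:1903.06502.
\bibitem{BLe} A.~I.~Bobenko, C.~O.~R.~Lutz. Decorated discrete conformal maps and convex polyhedral cusps. arXiv:2305.10988.
\bibitem{BL} A.~I.~Bobenko, C.~O.~R.~Lutz. Decorated discrete conformal equivalence in non-Euclidean geometries. arXiv:2310.17529.
\bibitem{BPS} A.~I.~Bobenko, U.~Pinkall, B.~Springborn. Discrete conformal maps and ideal hyperbolic polyhedra. \emph{Geom.\ Topol.} 19 (2015).
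\bibitem{BS} P.~L.~Bowers, K.~Stephenson. Uniformizing dessins and Bely\u{\i} maps via circle packing. \emph{Mem.\ Amer.\ Math.\ Soc.} 170 (2004).
\bibitem{Buser} P.~Buser. \emph{Geometry and Spectra of Compact Riemann Surfaces}. Birkh\"auser, 1992.
\bibitem{EP} D.~B.~A.~Epstein, R.~C.~Penner. Euclidean decompositions of noncompact hyperbolic manifolds. \emph{J.~Differential Geom.} 27 (1988).
\bibitem{Fil} F.~Fillastre. Polyhedral hyperbolic metrics on surfaces. \emph{Geom.\ Dedicata} 134 (2008).
\bibitem{GT} D.~Glickenstein, J.~Thomas. Duality structures and discrete conformal variations of piecewise constant curvature surfaces. \emph{Adv.\ Math.} 320 (2017).
\bibitem{GGLSW} X.~Gu, R.~Guo, F.~Luo, J.~Sun, T.~Wu. A discrete uniformization theorem for polyhedral surfaces II. \emph{J.~Differential Geom.} 109 (2018).
\bibitem{GLSW} X.~Gu, F.~Luo, J.~Sun, T.~Wu. A discrete uniformization theorem for polyhedral surfaces. \emph{J.~Differential Geom.} 109 (2018).
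\bibitem{GLSY} X.~Gu, F.~Luo, J.~Sun, S.-T.~Yau. Variational principles for Minkowski type problems, discrete optimal transport, and discrete Monge--Amp\`ere equations. arXiv:1302.5472.
\bibitem{Luo} F.~Luo. Combinatorial Yamabe flow on surfaces. \emph{Commun.\ Contemp.\ Math.} 6 (2004).
\bibitem{LLRZ} F.~Luo, Y.~Luo, Z.~Rao, X.~Zhao. Discrete uniformization of polyhedral surfaces. arXiv:2608.22491.
\bibitem{Lutz} C.~O.~R.~Lutz. Canonical tessellations of decorated hyperbolic surfaces. \emph{Geom.\ Dedicata} 217 (2023). arXiv:2206.13461.
\bibitem{Milnor} J.~Milnor. The Schl\"afli differential equality. In \emph{Collected Papers}, Vol.~1. Publish or Perish, 1994.
\bibitem{Oli} V.~Oliker. Embedding $S^n$ into $\RR^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$. \emph{Adv.\ Math.} 213 (2007).
\bibitem{Penner} R.~C.~Penner. The decorated Teichm\"uller space of punctured surfaces. \emph{Comm.\ Math.\ Phys.} 113 (1987).
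\bibitem{Pro} R.~Prosanov. Ideal polyhedral surfaces in Fuchsian manifolds. arXiv:1804.05893.
\bibitem{Rivin} I.~Rivin. Euclidean structures on simplicial surfaces and hyperbolic volume. \emph{Ann.\ of Math.} 139 (1994).
\bibitem{Ush} A.~Ushijima. A canonical cellular decomposition of the Teichm\"uller space of compact surfaces with boundary. \emph{Comm.\ Math.\ Phys.} 201 (1999).
\bibitem{Weeks} J.~R.~Weeks. Convex hulls and isometries of cusped hyperbolic $3$-manifolds. \emph{Topology Appl.} 52 (1993).
\bibitem{Zhu} X.~Zhu. The existence of inversive distance circle packing on hyperbolic polyhedral surface. arXiv:2311.04450.
\end{thebibliography}

\end{document}
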